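\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-1}

\begin{document}

\title{Horseshoes, stability windows and homoclinic loops in a nonlinear optics model: a proof at fixed gain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chaos and stability windows in the 6D model of an optically pumped laser are known from numerical sweeps. We prove, without a computer, that both occur in every parameter cut that contains a Bogdanov--Takens point, including the standard cuts with gain $50$ and cavity loss $1.5$ or $10$. Every binary sequence is realized by an orbit, and every periodic sequence by a stable periodic orbit in infinitely many parameter intervals. In an explicit range that includes loss $10$, every finite word is also realized by homoclinic loops of the non-lasing state, and we bound their number from below.
\end{abstract}

\maketitle

{\em The purpose of computing is insight, not numbers.}~R.~W.~Hamming \cite{hamming}.
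Lasers have been a testing ground for the theory of chaos ever since the Lorenz equations were recognized in the single-mode laser \cite{haken} and Lorenz-like pulsations were seen in ammonia \cite{weiss}. The 6D model of a 3-level optically pumped laser (OPL) \cite{moloney,forysiak} has been explored in particular detail. The symbolic sweeps of Pusuluri and Shilnikov \cite{ps}, which build on \cite{bss} and were cross-checked by continuation in \cite{pms}, display a profusion of homoclinic curves and stability windows. A sweep, however, reads finitely many symbols on a finite grid, and so it proves neither chaos nor stability. Rigorous results exist for related 3D systems \cite{ot,ctz,ht}. They pass to larger models near a triple zero eigenvalue \cite{sst,vv}, but this requires the loss to be tuned to the gain. We know of no published proof of chaos in the OPL model.

\noindent
In this letter we give such a proof with the gain and loss held fixed, at the values used in \cite{ps} among others. The small parameter is the population decay rate. An orbit then consists of short pulses separated by long passages near an invariant line, around which it winds many times. This picture is due to Fowler and McGuinness, who derived it formally for the Lorenz equations \cite{fm}; see also \cite{sm}, and \cite{chen,kr} for rigorous results on that system. We also use delayed loss of stability \cite{neishtadt,kkps}, topological horseshoes \cite{ky,zg}, and the idea of Yorke and Alligood that a horseshoe cannot form in a dissipative family without creating sinks \cite{ya}. What is new here is the control of the laser pulses in the full 6D phase space, and a version of the last idea that needs no genericity assumption and so applies to a given model.

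\noindent
The model is
\begin{equation}\label{opl}
\begin{aligned}
\dot\beta&=-\sigma\beta+gp_{23},\\
\dot p_{21}&=-p_{21}-\beta p_{31}+aD_{21},\\
\dot p_{23}&=-p_{23}+\beta D_{23}-ap_{31},\\
\dot p_{31}&=-p_{31}+\beta p_{21}+ap_{23},\\
\dot D_{21}&=-b(D_{21}-D_{21}^0)-4ap_{21}-2\beta p_{23},\\
\dot D_{23}&=-b(D_{23}-D_{23}^0)-2ap_{21}-4\beta p_{23}.
\end{aligned}
\end{equation}
Here $a>0$ is the pump amplitude, $b>0$ the relative decay rate of the populations, $\sigma$ the cavity loss and $g$ the gain. We set $D_{21}^0=-1$ and $D_{23}^0=0$, so that only the ground level is occupied without pumping. (The value $D^0_{21}=1$ printed in \cite{pms} must have the wrong sign, since it excludes the pitchfork bifurcation reported there.) Reversing the signs of $\beta,p_{23},p_{31}$ is a symmetry of Eqs.~\eqref{opl}. In these three variables the non-lasing state $O$ has the characteristic polynomial
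\[
(\lambda+\sigma)[(\lambda+1)^2+a^2]-\frac{ga^2(2\lambda+2+b)}{b+4a^2}.
\]
Zero is a double root when
\[
1+\frac b2=\frac{\sigma(1+a^2)}{1+a^2+2\sigma},\quad
g=(1+a^2+2\sigma)\Big(2+\frac b{2a^2}\Big).
\]
A solution with $b>0$ needs $\sigma>1$ and $a>a_*$, and then $g$ ranges over $(g_*,\infty)$, where
\[
a_*=\sqrt{\frac{\sigma+1}{\sigma-1}},\qquad g_*=\frac{4\sigma^2}{\sigma-1}.
\]
Thus the $(a,b)$-plane contains a Bogdanov--Takens point exactly when $\sigma>1$ and $g>g_*$. The sweeps in \cite{ps} have $g=50$ and either $\sigma=1.5$, where $g_*=18$, or $\sigma=10$, where $g_*=400/9$.

\noindent
We assign one symbol to each pulse: $1$ if it starts with $\beta>0$, and $0$ if it starts with $\beta<0$. This code is coarser than that of \cite{ps}, which records every turn of the orbit. A cross-section will make it precise below. Let $\Gamma_1$ be the unstable separatrix that leaves $O$ with $\beta>0$.

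\medskip\noindent
{\bf Theorem.} {\em Let $\sigma>1$ and $g>g_*$, and fix $a<a_*$ sufficiently close to $a_*$. There is $c>0$ such that the following holds for all sufficiently small $b_0$.

{\rm(i)} For every $b\in(0,b_0)$ there is a compact invariant set in which every bi-infinite binary sequence is the code of an orbit, and every periodic sequence is the code of a periodic orbit. Its topological entropy is at least $c\,b\ln(1/b)$. The system has a uniformly hyperbolic horseshoe, and hence transverse homoclinic orbits to saddle periodic orbits.

{\rm(ii)} For every periodic binary sequence there is $b\in(b_0/2,b_0)$ such that, at all parameter points near $(a,b)$, the system has an asymptotically stable periodic orbit with this code.

{\rm(iii)} Let also $\sigma\ge10$ and $g\le5\sigma$. For every word of length $p$ that starts with $1$, there are at least $(c/b_0)^p$ values of $b$ in $(b_0/2,b_0)$ at which $\Gamma_1$ is a homoclinic loop with this code. For $p=1$ there are at least $[\varphi(g/2)-o(1)]/(\pi b_0)$ such values, with $\varphi>0$ given by Eq.~\eqref{maps}.}

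\medskip\noindent
Parts (i) and (ii) apply to both cuts of \cite{ps}, and part (iii) applies to the cut $\sigma=10$. Below, $c$ and $C$ denote positive constants that do not depend on $b$.

\noindent
First we isolate the slow variable. Put $x=\beta$, $(P,Q,R)=g(p_{23},p_{31},p_{21})$, $N=gD_{21}/2$, $W=g(D_{23}-D_{21}/2)$ and $G=g/2$. Then
\begin{equation}\label{sys}
\begin{aligned}
\dot x&=-\sigma x+P,\\
\dot P&=-P+x(W+N)-aQ,\\
\dot Q&=-Q+xR+aP,\\
\dot R&=-R-xQ+2aN,\\
\dot N&=-b(N+G)-2aR-xP,\\
\dot W&=b(G-W)-3xP.
\end{aligned}
\end{equation}
We call $W$ the {\em level}. Let $u=(x,P,Q)$ and $y=(R-2aN_b,N-N_b)$, where $N_b=-bG/(b+4a^2)$. The line $\ell=\{u=0,\,y=0\}$ is invariant. It carries the drift $\dot W=b(G-W)$ towards $O$, which lies at level $G$. Near $\ell$,
\begin{equation}\label{near}
\begin{aligned}
\dot u&=[A(W)+O(b+|y|)]u,\\
\dot y&=[B+O(b)]y+O(|u|^2),\\
\dot W&=b(G-W)+O(|u|^2).
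\end{aligned}
\end{equation}
We always take $1<a\le a_*$. The eigenvalues of the constant matrix $B$ then have real part $-1/2$. In the coordinates $(x,\dot x,\ddot x)$ of the linear system, $A(W)$ is the companion matrix of
\begin{equation}\label{char}
\lambda^3+s\lambda^2+\delta\lambda-(W-K)(\lambda+1),
\end{equation}
where $s=\sigma+2$, $K=\sigma(1+a^2)$ and $\delta=(\sigma-1)(a_*^2-a^2)\ge0$. The condition $g>g_*$ gives $K<G$.

The roots of \eqref{char} are the solutions of $f(\lambda)=W$, where $\gamma=(\sigma+1)/2$ and
\[
f(\lambda)=(\lambda+\gamma)^2+a^2-\frac{(\sigma-1)^2}4+\frac{(\sigma-1)a^2}{\lambda+1}.
\]
On $(-1,\infty)$ this function is strictly convex and larger than $a^2$, with $f(0)=K$ and $f'(0)=\delta$. Its minimum $W_f$ there is less than $K$ if $\delta>0$, and equals $K$ if $\delta=0$. On the line $\mathrm{Re}\,\lambda=-\gamma$,
\begin{equation}\label{line}
\mathrm{Re}\,f<a^2-(\sigma-1)^2/4 .
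\end{equation}
For $\lambda=-1-t\in(-\gamma,-1)$,
\[
f=a^2-t(\sigma-1-t)-\frac{(\sigma-1)a^2}{t}\le a^2-\sqrt2(\sigma-1)a .
\]
Let $W_-$ be the larger of these two upper bounds. For $W>W_-$ it follows that $\lambda_3<-\gamma<\mathrm{Re}\,\lambda_{1,2}$. The leading pair $\lambda_{1,2}$ is non-real for $W_-<W<W_f$, and real with $\lambda_1>\lambda_2$ for $W>W_f$. We denote its invariant plane by $\Pi(W)$. For $W<K$ all roots are stable by the Hurwitz criterion, and for $W>K$ we have $\lambda_1>0>\lambda_2$.

\noindent
At $b=0$ the line $\ell$ consists of equilibria. The one at a level $V>K$ has a 1D unstable manifold, and we call its branch with $x>0$ the {\em pulse} of level $V$. If the pulse tends to a point of $\ell$, let $J(V)$ be the level of that point. Since $\ell$ attracts exponentially below $K$, the condition $J(V)<K$ is open in $(V,a)$, and $J$ is analytic where it holds.

Suppose that $W_-<J(V)<W_f$. By Perron's theorem on asymptotically constant linear systems \cite{coppel}, $u$ decays with the exponent $\mathrm{Re}\,\lambda_1$ or $\lambda_3$, and in the first case its direction approaches $\Pi$. In this first case we call $V$ a {\em ringing} level. This condition is open too, because thin cones around $\Pi$ are forward invariant near $\ell$. For ringing levels and $\delta>0$ define
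\begin{equation}\label{maps}
\begin{aligned}
\varphi(V)&=\int_{J(V)}^{W_f}\frac{|\mathrm{Im}\,\lambda_1(W)|}{G-W}\,dW,\\
\Lambda(V,W')&=\int_{J(V)}^{W'}\frac{\mathrm{Re}\,\lambda_1(W)}{G-W}\,dW,
\end{aligned}
\end{equation}
and let $F(V)$ be the unique root of $\Lambda(V,\cdot)$ in $(K,G)$. As we shall see, $\varphi/b$ is the angle through which an orbit turns after the pulse, and $F$ is the lowest level at which the next pulse can start. Both are analytic, and $\varphi$ is a strictly monotone function of $J$. The next two lemmas supply ringing levels.

\medskip\noindent
{\bf Lemma 1.} {\em For small $\delta>0$ there is an interval $[V_-,V_+]\subset(K,G)$ of ringing levels with $F(V_-)>V_-$, $F(V_+)<V_+$ and $J(V_-)\ne J(V_+)$. On it, $V$ and $J(V)$ are $K+O(\delta^2)$.}

\smallskip\noindent
{\em Proof.} At $b=\delta=0$ the point $W=K$ of $\ell$ has a triple zero eigenvalue, and the other three are stable. For small $\delta$, a symmetric center manifold with coordinates $(x,\dot x,W)$ contains the nearby part of $\ell$ and the pulses that leave it, as long as they remain small. On this manifold
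\begin{align*}
\ddot x&=(\lambda_1+\lambda_2)\dot x-\lambda_1\lambda_2x+O(|x|^3+|\dot x|^3),\\
\dot W&=-3x(\dot x+\sigma x).
\end{align*}
Put $e=\delta/s$, $W=K+se^2M$, $x=(se^3/3\sigma)^{1/2}X$ and $\tau=et$. For bounded $M$, \eqref{char} gives
\begin{equation}\label{sum}
\lambda_1+\lambda_2=-e+O(e^2),\quad \lambda_1\lambda_2=-e^2M+O(e^3).
\end{equation}
Up to terms that vanish on $\ell$ and are $O(e)$ in $C^1$ on compact sets, we obtain
\begin{equation}\label{lim}
X''+\kappa X'=MX,\qquad M'=-X^2,
\end{equation}
with $\kappa=1$. We study the pulse of \eqref{lim} that starts at $M_0>0$, for any $\kappa\ge0$.

While $M\ge0$, both $X$ and $X'$ stay positive, so $M$ becomes negative in finite time. From then on $Y=X^2+X'^2/|M|$ does not increase, since
\[
Y'=-2\kappa X'^2/|M|-X^2X'^2/M^2 .
\]
Hence $X$ is bounded. The function $H=(X'+\kappa X)^2-MX^2$ satisfies $H'=X^4+2\kappa MX^2$, so that
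\[
H=\int_{-\infty}^\tau X^4\,d\tau-\kappa(M^2-M_0^2).
\]
The integral is at most $(M_0-M)\sup X^2$, and $H\ge0$ when $M<0$. For $\kappa>0$, therefore, $M$ has a finite limit $j<0$. Then $X$ and $X'$ decay exponentially, and
\begin{equation}\label{land}
\kappa(j^2-M_0^2)=\int_{-\infty}^\infty X^4\,d\tau .
\end{equation}
In particular $j<-M_0$.

We claim that $|j|=o(M_0^{3/2})$ as $M_0\to\infty$ with $\kappa=1$. Scaling $M$, $X$ and $\tau$ by $M_0$, $M_0^{3/4}$ and $M_0^{-1/2}$ turns this into the claim that $\kappa|j|\to0$ as $\kappa\to0$ with $M_0=1$. Consider first $\kappa=0$. If $M$ had a finite limit, then $X$ and $X''$ would be square integrable and $H$ would tend to zero. But $H$ is positive and increasing, so $M\to-\infty$. Now divide the identity
\[
(X^3X')'=4X^2X'^2-X^2H
\]
by $M^2$ and integrate up to $\tau=\infty$. The left side gives a convergent integral, by parts, because $|X^3X'|\le C|M|^{1/2}$. So does the first term on the right, which is $-4Y'$. Hence $\int Y\,d|M|/|M|$ converges, and $Y\to0$.

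Given $\epsilon>0$, choose a time at which $M<0$ and $Y<\epsilon$. These inequalities persist for small $\kappa$, and $X^2<\epsilon$ at all later times. Then \eqref{land} gives $\kappa(j^2-1)\le C_\epsilon+\epsilon|j|$. Thus $\limsup\kappa|j|\le\epsilon$, which proves the claim.

Return to $\kappa=1$, where the leading pair is non-real for $M<-1/4$. Every pulse with $M_0\ge1/4$ ends in this attracting part of $\ell$. On any fixed interval $1/4\le M_0\le M_+$ this persists for small $e$, with $J(V)=K+se^2(j+o(1))$. These levels are ringing, since $\lambda_3$ is not an exponent of the center manifold. Finally, $(G-K)\Lambda(V,V)/(se^3)$ tends to
\[
\tfrac23\left(M_0+\tfrac14\right)^{3/2}-\tfrac12(M_0+|j|).
\]
At $M_0=1/4$ this is less than $\sqrt2/6-1/4<0$, so $F(V)>V$. At a large $M_0=M_+$ it is positive by the claim, so $F(V)<V$. The inequality $j<-M_0$ makes the two landing levels different if $M_+$ is large. \hfill$\square$

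\medskip\noindent
{\bf Lemma 2.} {\em Let $\sigma\ge10$ and $g_*<g\le5\sigma$, and let $a<a_*$ be close to $a_*$. Then $J(V)<K$ for all $V\in(K,G]$, and the level $G$ is ringing.}

\smallskip\noindent
{\em Proof.} For $1<a\le a_*$ we have $a<1.11$ and $2\sigma<K<G\le5\sigma/2$. Along the pulse of level $V$ put $L=(V-W)/3$, so that $L=x^2/2+\sigma\int_{-\infty}^tx^2\,dt$. Let
\[
S=\begin{pmatrix}L+N&R&-Q\\R&L-N&P\\-Q&P&V-2L\end{pmatrix},\ \
\Omega=\begin{pmatrix}0&-a&0\\a&0&x\\0&-x&0\end{pmatrix}.
\]
At $b=0$, Eqs.~\eqref{sys} give
\[
\dot S=\Omega S-S\Omega-(S-\mathrm{diag}\,S).
\]
The commutator preserves eigenvalues, and the diagonal entries of $S$ are no less than its least eigenvalue. So this eigenvalue cannot decrease, and at $t=-\infty$ it is zero. Hence $S\ge0$. It follows that $S$, whose trace is $V$, is bounded, and that $N^2+R^2\le L^2$.

Moreover $\frac d{dt}\mathrm{tr}\,S^2=-4(P^2+Q^2+R^2)$. Thus $P,Q,R$, and with them $x$ and $\dot x$, are square integrable, and the pulse tends to a point of $\ell$. Write $\langle\cdot\rangle$ for the integral over all times, and set $I=\langle x^2\rangle$, $I_1=\langle\dot x^2\rangle$, $I_4=\langle x^4\rangle$. Then $J(V)=V-3\sigma I$. Comparing $\mathrm{tr}\,S^2$ at $t=\pm\infty$ gives
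\begin{equation}\label{bloch}
I_1+\sigma^2I=\langle P^2\rangle\le\sigma I\left(V-\tfrac32\sigma I\right).
\end{equation}
Eliminating $P$ and $Q$ from Eqs.~\eqref{sys} gives
\begin{equation}\label{third}
\dddot x+s\ddot x+\delta\dot x=(\partial_t+1)[(W+N-K)x]-aRx .
\end{equation}
Multiply this by $x$ and integrate, using $W=V-3L$ and $-2aR=\dot N+xP$. The result is
\begin{multline*}
I\left(V-K-\tfrac32\sigma I\right)\\
=-sI_1+\left(\sigma+\tfrac32\right)I_4+\langle(2x\dot x-x^2)N\rangle .
\end{multline*}

Suppose that $J(V)\ge K$. Then the left side is at least $\frac32\sigma I^2$, and $I\le(V-K)/3\sigma<1/6$. With $U=\sqrt{II_1}$ we have $x^2\le U$, $I_4\le IU$ and $|N|\le L\le\sigma I+U/2$. Consequently
\begin{align*}
\langle x^2|N|\rangle&\le\langle x^2L\rangle\le\tfrac12(\sigma I^2+IU),\\
2\langle|x\dot xN|\rangle&\le2\sigma IU+II_1 .
\end{align*}
Substituting these bounds and maximizing over $I_1$, we find
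\[
\sigma I^2\le(3\sigma+2)IU-(s-I)I_1\le\frac{(3\sigma+2)^2I^3}{4(s-I)} .
\]
This is false for $0<I<1/6$. Therefore $J(V)<K$.

Now let $V=G$ and $I_*=2(G-\sigma)/3\sigma\le1$. Inequality \eqref{bloch} reads $I_1\le\frac32\sigma^2I(I_*-I)$. So $I\le I_*$, and
\[
J(G)\ge2\sigma-G\ge-\sigma/2>W_- ,
\]
where the last step holds because $W_-<1.25-1.27\sigma$ for $\sigma\ge10$. At $a=a_*$ we have $J(G)<K=W_f$. By continuity $J(G)<W_f$ for $a$ near $a_*$.

It remains to exclude the exponent $\lambda_3$. We use the bound
\[
L(t)=\sigma I-\int_t^\infty(\sigma x^2+x\dot x)\,dt\le\sigma I+\frac{I_1}{4\sigma}\le\sigma I_* .
\]
If $u$ decayed with the exponent $\lambda_3<-\gamma$, then $v=e^{\gamma t}x$ and its derivatives would decay exponentially as $t\to\pm\infty$. Multiply \eqref{third} by $e^{\gamma t}$ and take the Fourier transform. Divide by $\lambda+1$, where $\lambda=ik-\gamma$, and take the real part of the scalar product with $\hat v$. Since $|\lambda+1|\ge(\sigma-1)/2$, this yields
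\begin{align*}
\sup_k\mathrm{Re}\,f(ik-\gamma)&\ge\inf(W+N)-\frac{2a}{\sigma-1}\sup|R|\\
&\ge G-\Big(4+\frac{2a}{\sigma-1}\Big)\sigma I_* .
\end{align*}
The last expression decreases with $G$, so it is at least $-3\sigma/2-5/2$. By \eqref{line} the left side is at most $5/4-(\sigma-1)^2/4$, which is smaller when $\sigma\ge10$. This contradiction shows that $G$ is ringing. \hfill$\square$

\medskip\noindent
Next we construct the return map for $b>0$. Fix $\delta>0$ and a compact interval $\mathcal I$ of ringing levels. Choose $W_m>K$ below both $\mathcal I$ and $F(\mathcal I)$. For $W\ge W_m$, let $\xi$ be the coordinate of $u$ along the eigenvector $e_1$ of $\lambda_1$, normalized to have $x=1$. Let $\eta$ consist of $y$ and the other two eigencoordinates of $u$, with a norm in which their linear flow contracts. Our cross-section is the box
\[
\mathcal B(\mathcal I)=\{\xi=\rho,\ |\eta|\le\rho,\ W\in\mathcal I\}.
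\]
Its {\em faces} are the two sides on which $W$ is an endpoint of $\mathcal I$. An orbit {\em returns} when it next reaches $|\xi|=\rho$ with $|\eta|\le\rho$ and $W\ge W_m$. There a new pulse starts, and the sign of $\xi$ gives its symbol. We identify $\xi=-\rho$ with $\xi=\rho$ by the symmetry and denote the resulting return map by $T$.

\medskip\noindent
{\bf Lemma 3.} {\em Let $\epsilon>0$ be small. If $\rho$ is small enough, and then $b$ is small enough, there is a function $\Theta$ on $\mathcal B(\mathcal I)$, continuous in $(z,b)$, with the following properties at each point $z$ of level $V$.

{\rm(a)} $|b\Theta-\varphi(V)|<\epsilon$.

{\rm(b)} Either the orbit of $z$ tends to $O$ without returning, or it returns transversally, with $|\eta|<\rho/2$, at a level $\bar V>F(V)-\epsilon$. In the second case $\xi=(-1)^n\rho$ at the return, for a locally constant integer $n$, the turn number, with $|n-\Theta/\pi|<1$.

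{\rm(c)} If $\Theta\in\pi\mathbb Z$, the orbit returns and $\bar V<F(V)+\epsilon$.

{\rm(d)} Orbits close to a non-returning one return, if at all, with $\bar V>G-\epsilon$. A return with $\bar V\le G-\epsilon$ takes a time between $c/b$ and $C/b$.}

\smallskip\noindent
{\em Proof.} Here $o(1)$ denotes errors that become arbitrarily small when we work close enough to $\ell$ and take $b$ small. For $W\ge W_m$, \eqref{near} gives
\begin{equation}\label{saddle}
\begin{aligned}
\dot\xi&=\lambda_1\xi+o(1)(|\xi|+|\eta|),\\
\tfrac d{dt}|\eta|&\le-c|\eta|+o(1)(|\xi|+|\eta|).
\end{aligned}
\end{equation}
So the cone $|\eta|\le|\xi|$ is forward invariant. Inside it, $|\xi|$ grows exponentially and $|\eta|/|\xi|$ becomes small. Outside it, $|\eta|$ decays exponentially. In particular $\int|u|^2dt=O(\rho^2)$ along any segment with $|\xi|,|\eta|\le\rho$, so there $W$ follows the drift up to $O(\rho^2)$.

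The box lies in this cone. Hence, as $\rho\to0$, its orbits at $b=0$ converge after a time shift to the pulses of the same levels. These pulses are ringing. Each orbit therefore comes as close to $\ell$ as we wish, with $W=J(V)+o(1)$ and with $u$ in a thin cone around $\Pi$. For fixed $\rho$ this takes a bounded time, which can be chosen to depend continuously on $z$. The same is then true for small $b$. Afterwards $u$ stays in the thin cone while the orbit is near $\ell$, because $\lambda_3$ is separated from the leading pair and $A(W)$ varies slowly.

Use $(x,\dot x)$ as coordinates in $\Pi$. Let $\theta$ be a continuous polar angle of the $\Pi$-component of $u$, so that this component is a positive multiple of $(\sin\theta,\cos\theta)$. Then
\begin{equation}\label{angle}
\dot\theta=(\cos\theta-\lambda_1\sin\theta)(\cos\theta-\lambda_2\sin\theta)+o(1).
\end{equation}
Fix $\epsilon'\ll\epsilon$ before choosing the other small quantities. Outside the zone $|W-W_f|\le\epsilon'$ the eigenvalues are simple, and in a smooth frame of eigenvectors the equation for $u$ is diagonal up to $o(1)$. So $|u|$ grows at a rate of at most $\mathrm{Re}\,\lambda_1+o(1)$. Below the zone this rate is attained, and $\theta$ advances, up to a bounded error, at the rate $|\mathrm{Im}\,\lambda_1|+o(1)$. Crossing the zone takes a time $O(\epsilon'/b)$ and changes $\ln|u|$ and $\theta$ by $O(\epsilon'/b)$.

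At first $u$ and $y$ decay exponentially, so $\int|u|^2dt=o(1)$ and $W$ follows the drift. Substituting $dt=dW/[b(G-W)]$ gives
\begin{equation}\label{delay}
b\ln|u|\le\Lambda(V,W)+O(\epsilon')+o(1).
\end{equation}
After the initial decay, this bound keeps $u$ and $y$ exponentially small in $1/b$ until $W=F(V)-\epsilon$. That justifies the use of the drift throughout, and it excludes an earlier return. Let $\vartheta=\theta-\mathrm{arccot}\,\lambda_1$, with $\mathrm{arccot}$ taking values in $(0,\pi)$. Define $\Theta$ as the value of $\vartheta$ when $W=W_f+\epsilon'$. The same substitution proves (a).

Above the zone, $\vartheta=k\pi$ is the direction of $(-1)^ke_1$, and by \eqref{angle} small arcs around these values are forward invariant. Beyond $W_m$ we apply \eqref{saddle}. An orbit that never enters the cone $|\eta|\le|\xi|$ tends to $O$. Any other orbit reaches $|\xi|=\rho$ transversally. It has grown from an exponentially small size, so $|\eta|\ll|\xi|$ there, and $\vartheta$ is close to some $n\pi$. This defines $n$, and the invariant arcs give $|n-\Theta/\pi|<1$. This proves (b).

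If $\Theta\in\pi\mathbb Z$, then $u$ stays near $\pm e_1$ and grows at the rate $\lambda_1+o(1)$. Thus \eqref{delay} is an equality up to the stated errors, which proves (c). Part (d) holds because $W$ follows the drift, up to $o(1)$, from the end of the pulse until the return. \hfill$\square$

\medskip\noindent
For the levels of Lemma~1 the same argument controls volumes. The linearization on $\ell$ is block diagonal. Its eigenvalues are $-b$, $\lambda_{1,2}=O(\delta)$, $\lambda_3$, and two with real part close to $-1/2$. By \eqref{sum}, the three largest real parts add up to at most $-e/2$. Apply the eigenvector frames above to the variational equation. The pulse takes a bounded time, the zone contributes $O(\epsilon'/b)$, and the rest of the passage lasts at least $c/b$. Therefore:

\smallskip
(V) {\em Between two returns at levels in $[V_-,V_+]$, the flow contracts all three-dimensional volumes by a factor $e^{-c/b}$.}

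\medskip\noindent
Lemma~3 shows that the image of a box is folded many times. To make this precise, let $\mathcal J=[V_1,V_2]$ be an interval of ringing levels with
\begin{equation}\label{good}
\max_{\mathcal J}F<V_1<V_2<G,\qquad\varphi(V_1)\ne\varphi(V_2),
\end{equation}
and take $\epsilon$ small compared with these gaps. For an integer $k$, define a function $h_k$ on $\mathcal B(\mathcal J)$ as follows. If $\Theta\le k\pi$, put $h_k=V_1-\epsilon$. If $\Theta>k\pi$ and the orbit returns with turn number $k$, let $h_k$ be $\bar V$ truncated to $[V_1-\epsilon,V_2+\epsilon]$. In all other cases put $h_k=V_2+\epsilon$.

This function is continuous in $(z,b)$: at $\Theta=k\pi$ by (c), and at non-returning points by (d). By (b) it equals $V_2+\epsilon$ wherever $\Theta\ge(k+1)\pi$. The sets $H_k=\{V_1\le h_k\le V_2\}$ are compact and disjoint, and $T$ maps each of them continuously into the box. Extend the $\eta$-component of $T|_{H_k}$ continuously to the box, with values in $|\eta|\le\rho/2$. Together with $h_k$ as the $W$-component, this defines a map $T_k$.

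Call $k$ {\em admissible} if $\Theta<k\pi$ on one face and $\Theta>(k+1)\pi$ on the other. By (a) there are at least $c/b$ consecutive admissible integers. For each of them, $T_k$ sends one face to level $V_1-\epsilon$ and the other to level $V_2+\epsilon$.

Take admissible $k_1,\dots,k_p$ and compose the maps $T_{k_j}$, retracting $W$ to $\mathcal J$ between the steps. The composition again sends the faces to these two levels, and it maps into $|\eta|\le\rho/2$. A linear homotopy to an affine map shows that its fixed-point index is $\pm1$. An iterate that reaches a face is sent outside the box at every later step. So all iterates of a fixed point are interior, and near such a point the composition equals $T^p$. We have shown:

\smallskip
(H) {\em The fixed points of $T^p$ that visit $H_{k_1},\dots,H_{k_p}$ in this order form an isolated compact set of index $\pm1$.}

\medskip\noindent
{\em Proof of {\rm(i)}.} By Lemma~1 and analyticity, \eqref{good} holds on a short interval near $V_+$. By (H), every periodic sequence of admissible turn numbers is realized by a periodic orbit. By compactness, every bi-infinite sequence is realized too. The symbol changes from one pulse to the next exactly when the turn number is odd, so all binary codes occur. On the maximal invariant subset of the union of the admissible $H_k$, the map $T$ factors onto a full shift on at least $c/b$ symbols. The return times are at most $C/b$, and Abramov's formula gives the entropy bound.

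An ergodic measure of positive entropy on this set has a positive Lyapunov exponent, by Ruelle's inequality. By (V), its three largest exponents have a negative sum, so its zero exponent is simple. A smooth flow with such a compactly supported measure has a hyperbolic horseshoe, by Katok's theorem \cite{katok} in its version for flows \cite{ly}. \hfill$\square$

\medskip\noindent
{\em Proof of {\rm(ii)}.} We fix the turn numbers and vary $b$ until the periodic orbits given by (H) disappear.

By Lemma~1 and analyticity there are $\hat V\in(V_-,V_+)$ and $r>0$ such that $F(V)>V$ on $[\hat V-r,\hat V)$ and $F(V)<V$ on $(\hat V,\hat V+r]$, with $\varphi$ strictly monotone on each of these two intervals. Choose $V^\sharp>\hat V$ close to $\hat V$ and put $\varphi^\sharp=\varphi(V^\sharp)$. Choose $\varphi^\flat$ close to $\varphi(\hat V)$, on the side opposite to $\varphi^\sharp$. We may assume that the segment $\Delta$ between $\varphi^\flat$ and $\varphi^\sharp$ contains neither of the values $\varphi(\hat V\pm r)$, and that the ratio of its endpoints is less than $3/2$. Apply Lemma~3 to $\mathcal I=[\hat V-r,\hat V+r]$, with $\epsilon$ small compared with all these choices. For small $b_0$ there is an integer $n$ such that the segment $\{b:\pi nb\in\Delta\}$ lies in $(b_0/2,b_0)$.

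Given a code of period $p$, take $k_j\in\{n,n+1\}$ to be odd exactly when the $j$th and $(j+1)$th symbols differ. Let $Z$ be the set of pairs $(z,b)$, with $\pi nb\in\Delta$, such that $T^pz=z$, all iterates lie in $\mathcal B(\mathcal I)$, and the turn numbers are $k_1,\dots,k_p$. These orbits have the required code, and $Z$ is compact by (b) and (d). By (a) and (b), the level $V$ of every iterate satisfies
\begin{equation}\label{quant}
|\varphi(V)-\pi nb|<2\epsilon .
\end{equation}
So no iterate touches the boundary of the box, and the total fixed-point index of the slice $Z_b$ does not depend on $b$.

The slice at $\pi nb=\varphi^\flat$ is empty. Indeed, the equation $\varphi(V)=\varphi^\flat$ has at most one root $V^\flat$ in $\mathcal I$, and $V^\flat<\hat V$. By \eqref{quant} all iterates would have levels close to $V^\flat$, which contradicts (b) because $F(V^\flat)>V^\flat$. The total index is therefore zero.

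At $\pi nb=\varphi^\sharp$, a short interval around $V^\sharp$ satisfies \eqref{good}, and both $n$ and $n+1$ are admissible for it. By (H), the slice has an open and closed subset of index $\pm1$. This subset or its complement has index $+1$.

By (V), at a point of $Z$ the product of any two multipliers of $T^p$ is less than $1/4$ in modulus. So at most one multiplier exceeds $1/2$ in modulus. If at some point of $Z$ all multipliers lie inside the unit circle, we have a hyperbolic sink and are done. Otherwise every point has one real multiplier $\mu$ with $|\mu|\ge1$. The points with $\mu\le-1$ form a compact set of nondegenerate fixed points. By the implicit function theorem, its projection to the $b$-segment is both open and closed. The projection misses one endpoint, so this set is empty. Hence $\mu\ge1$ on all of $Z$.

Fixed points with $\mu>1$ have index $-1$. Near a fixed point with $\mu=1$, the Lyapunov--Schmidt method identifies the fixed points with the zeros of an analytic function of one variable. So the point is either isolated or lies on a smooth curve of fixed points. By compactness these curves are finitely many circles. They are normally attracting, so each has index zero. An isolated fixed point with $\mu=1$ has index $+1$ only if it attracts from both sides along its center manifold. Since a set of index $+1$ exists, so does such a point, and it is asymptotically stable.

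For nearby parameters, an interval of the center manifold is still mapped into its interior by an increasing map. By analyticity this map has finitely many fixed points, so one of them attracts. This gives the required open set of parameters. None of the smallness conditions depended on the code. \hfill$\square$

\medskip\noindent
{\em Proof of {\rm(iii)}.} By Lemma~2, $J$ is analytic on $(K,G]$, and by Lemma~1 it is not constant there. The level $G$ is ringing and $F(G)<G$. So we can choose $\mathcal J=[V_1,V_2]$ just below $G$ satisfying \eqref{good}, inside an interval $\mathcal I=[V_1,G+r]$ of ringing levels on which $F<V_1$. The functions $h_k$ are then defined and continuous on all of $\mathcal B(\mathcal I)$.

By \eqref{saddle}, $\Gamma_1$ crosses this box at a point $z_1(b)$ of level $G+O(\rho^2)$ that depends continuously on $b$. By (a), as $b$ runs over $(b_0/2,b_0)$, the values $\Theta(z_1(b))$ cover at least $[\varphi(G)-O(\epsilon)]/(\pi b_0)$ intervals $[k\pi,(k+1)\pi]$. While $\Theta$ crosses one of them, the turn number changes from $k$ to $k+1$. It is locally constant, so somewhere in between the orbit fails to return. There $\Gamma_1$ tends to $O$ and forms a homoclinic loop with one pulse. Since $\epsilon$ is arbitrary, this proves the count for $p=1$.

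For each such $k$, the function $h_k(z_1(b))$ runs from $V_1-\epsilon$ to $V_2+\epsilon$. So there is a $b$-interval on which the turn number is $k$ and $z_2(b)=Tz_1(b)$ crosses $\mathcal B(\mathcal J)$ from one face to the other. On this interval $\pi kb=\varphi(G)+O(\epsilon)$, so $b$ is constant up to a relative error $O(\epsilon)$. By (a) and \eqref{good}, the values $\Theta(z_2(b))$ cover at least $2c/b_0+1$ consecutive intervals $[k'\pi,(k'+1)\pi]$, for a suitable $c>0$. Each of them yields a loop with two pulses, and also a subinterval on which $z_3(b)$ crosses the box with turn number $k'$.

The argument repeats with the same constants at every step. At each of the first $p-1$ steps we have at least $c/b_0$ choices of the turn number with the parity that the word prescribes. At the last step we have at least $c/b_0$ intervals that each yield a loop. Different choices give different values of $b$. \hfill$\square$

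\medskip\noindent
In conclusion, every cut of the OPL model that has a Bogdanov--Takens point also has a second organizing center, $(a,b)=(a_*,0)$. Horseshoes and stability windows with all periodic codes accumulate at this point. In the range of part (iii) so do homoclinic loops with all finite codes, in numbers that no finite grid can resolve. For the cuts of \cite{ps} the center lies at $a_*=\sqrt5$ and at $a_*=\sqrt{11}/3$.

The theorem has limits. It concerns a neighborhood of this center whose size we have not estimated, so it does not certify individual curves or windows in the published diagrams. It does not assert that the chaotic sets attract, and it says nothing about inclination flips or T-points. We have not proved part (iii) for $\sigma=1.5$. The same proof would apply there if the level $G$ were shown to be ringing, with $J$ not constant near $G$.

\begin{thebibliography}{99}
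\bibitem{hamming} R.~W. Hamming, {\em Numerical Methods for Scientists and Engineers} (McGraw-Hill, New York, 1962).
\bibitem{haken} H. Haken, Phys. Lett. A {\bf 53}, 77 (1975).
\bibitem{weiss} C.~O. Weiss and J. Brock, Phys. Rev. Lett. {\bf 57}, 2804 (1986).
\bibitem{moloney} J.~V. Moloney, W. Forysiak, J.~S. Uppal, and R.~G. Harrison, Phys. Rev. A {\bf 39}, 1277 (1989).
\bibitem{forysiak} W. Forysiak, J.~V. Moloney, and R.~G. Harrison, Physica D {\bf 53}, 162 (1991).
\bibitem{ps} K. Pusuluri and A. Shilnikov, Phys. Rev. E {\bf 98}, 040202 (2018); arXiv:1806.01309.
\bibitem{bss} R. Barrio, A. Shilnikov, and L. Shilnikov, Int. J. Bifurcation Chaos {\bf 22}, 1230016 (2012); arXiv:1204.3278.
\bibitem{pms} K. Pusuluri, H.~G.~E. Meijer, and A.~L. Shilnikov, Commun. Nonlinear Sci. Numer. Simul. {\bf 93}, 105503 (2021); arXiv:2006.13812.
\bibitem{ot} I.~I. Ovsyannikov and D.~V. Turaev, Nonlinearity {\bf 30}, 115 (2017); arXiv:1508.07565.
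\bibitem{ctz} M.~J. Capi\'nski, D. Turaev, and P. Zgliczy\'nski, Nonlinearity {\bf 31}, 5410 (2018); arXiv:1711.10404.
\bibitem{ht} O. H\'enot and A. Takayasu, arXiv:2605.07500 (2026).
\bibitem{sst} A.~L. Shilnikov, L.~P. Shilnikov, and D.~V. Turaev, Int. J. Bifurcation Chaos {\bf 3}, 1123 (1993).
\bibitem{vv} A.~G. Vladimirov and D.~Yu. Volkov, Opt. Commun. {\bf 100}, 351 (1993).
\bibitem{fm} A.~C. Fowler and M.~J. McGuinness, Physica D {\bf 5}, 149 (1982).
\bibitem{sm} G. van der Schrier and L.~R.~M. Maas, Physica D {\bf 141}, 19 (2000).
\bibitem{chen} X. Chen, Discrete Contin. Dyn. Syst. {\bf 2}, 121 (1996).
\bibitem{kr} H. Kokubu and R. Roussarie, J. Dyn. Differ. Equ. {\bf 16}, 513 (2004).
\bibitem{neishtadt} A.~I. Neishtadt, Differ. Equ. {\bf 23}, 1385 (1987).
\bibitem{kkps} P. Kaklamanos, C. Kuehn, N. Popovi\'c, and M. Sensi, arXiv:2208.11559 (2022).
\bibitem{ky} J. Kennedy and J.~A. Yorke, Trans. Amer. Math. Soc. {\bf 353}, 2513 (2001).
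\bibitem{zg} P. Zgliczy\'nski and M. Gidea, J. Differ. Equ. {\bf 202}, 32 (2004).
\bibitem{ya} J.~A. Yorke and K.~T. Alligood, Commun. Math. Phys. {\bf 101}, 305 (1985).
\bibitem{coppel} W.~A. Coppel, {\em Stability and Asymptotic Behavior of Differential Equations} (Heath, Boston, 1965), Chap.~IV.
\bibitem{katok} A. Katok, Publ. Math. IH\'ES {\bf 51}, 137 (1980).
\bibitem{ly} Z. Lian and L.-S. Young, J. Amer. Math. Soc. {\bf 25}, 637 (2012).
\end{thebibliography}

\end{document}
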